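\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}
\title[The space of harmonic two-spheres]{The homotopy type of the space of harmonic two-spheres in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of the space of linearly full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$, up to a dimension which grows linearly with $d$. In this range the twistor lift identifies each of its two components with the space of all continuous maps of degree $d$ from $S^2$ to $SO(2m+1)/U(m)$. Thus Segal's theorem on rational functions holds for Calabi's minimal two-spheres in every codimension. The proof compares rational normalized potentials with configurations of their poles.
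\end{abstract}
\maketitle

{\bf Keywords:} harmonic two-spheres; normalized potential; twistor lift; spaces of rational curves; homological stability.

MSC(2020): 58E20; 53C43; 58D10; 55P35

\section{Introduction}

Since the work of Calabi \cite{Ca} and Uhlenbeck \cite{Uh} it has been known that harmonic two-spheres in compact symmetric spaces are built from rational functions. For inner symmetric spaces, Burstall and Guest \cite{BG} and Dorfmeister and Wang \cite{DW} describe them by normalized potentials with values in a nilpotent Lie algebra. These formulas produce the maps one at a time. They say little about the space formed by all maps of a given energy, because fixing the energy imposes nonlinear conditions at every pole of the potential.

The model for a description of such a space is Segal's theorem \cite{Se}. The harmonic maps $S^2\to S^2$ of degree $d>0$ are the rational functions, and their inclusion into the space of continuous maps is a homotopy equivalence up to dimension $d$. This has been extended to holomorphic spheres in all flag manifolds \cite{Gr,BHMM}. These results concern minima of the energy.

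Much less is known about the other critical points, even for Calabi's minimal two-spheres in $S^{n}$. The space of those with a given area is connected for $n\geq3$ \cite{Lo,Ko,GO}, and Furuta, Guest, Kotani and Ohnita found its fundamental group \cite{FGKO}. These theorems include the maps which are not linearly full. For the full maps into $S^{2m}$ of area $4\pi d$, Fern\'andez \cite{Fe} proved that the dimension is $2d+m^2$, as Bolton and Woodward had conjectured. Their Jacobi fields and Morse index are studied in \cite{LW,Ka,BM}. To our knowledge, the higher homotopy and homology groups of the space of full maps were not known for large $d$, even for $S^4$.

Let $Z=SO(2m+1)/U(m)$ be the twistor space of $S^{2m}$. The space of full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$ consists of two copies, exchanged by the antipodal map, of the space $\X_d$ of full horizontal holomorphic curves of degree $d$ in $Z$. Let $\Map_d(S^2,Z)$ be the space of all continuous maps of degree $d$.

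\begin{theorem}\label{main}
Let $m\geq2$ and $d\geq2520\,m^6$. Then the inclusion
\[
\X_d\longrightarrow\Map_d\big(S^2,SO(2m+1)/U(m)\big)
\]
induces isomorphisms on $\pi_i$ and on $H_i(\,\cdot\,;\mathbb Z)$ for all $i\leq \dfrac{d}{70m^3}-3$.
\end{theorem}

The constants are not meant to be sharp. Note that the horizontal curves form a small part of the space of holomorphic curves, whose dimension is $2md+m(m+1)/2$.

We describe a curve by its poles, as Gravesen \cite{Gr} and Boyer, Hurtubise, Mann and Milgram \cite{BHMM} do. For holomorphic curves the principal parts at different poles can be chosen independently, and their method rests on this fact. For horizontal curves it is false: the residue condition at each pole involves all the other poles. So we introduce a larger space $A_d$ in which the poles are independent. Its homology is accessible to the stratification and scanning arguments of \cite{Se,MS}.

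The main step is to compare $A_d$ with the space of actual curves. Rational functions form a Lagrangian subspace in a symplectic space of Laurent coefficients, and we let this subspace move. The relevant family is proper modulo $GL_m$, because the curves are full. By an argument with vanishing cycles of the kind used by Katz \cite{Kz}, it then suffices to show that transversality fails only in high codimension. For the Lagrangian of rational functions we prove this by letting many residues tend to zero.

Section 2 recalls the twistor description and computes the degree from the potential. Section 3 introduces $A_d$, and Section 4 relates it to the double loop space of $Z$. Section 5 contains the comparison and proves the homological part of Theorem \ref{main}. Section 6 treats the fundamental group and gives some applications.

\section{Review of twistor lifts and normalized potentials}

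Dimensions of varieties are complex dimensions. A map is \emph{homologically $r$-connected} if its relative integral homology vanishes in degrees $\leq r$.

We view $Z$ as the manifold of isotropic $m$-planes in $\C^{2m+1}$, on which $G=SO(2m+1,\C)$ acts. Let $\pi(F)\in S^{2m}$ be the positive unit normal of $F\oplus\bar F$. A holomorphic curve $F$ in $Z$ is \emph{horizontal} if $\langle s_1',s_2\rangle=0$ for all holomorphic sections $s_1,s_2$ of $F$. It is \emph{full} if the planes $F(z)$ lie in no common hyperplane.

\begin{theorem}[\cite{Ca,Ba}]
The full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$ are exactly the maps $\pm\pi\circ F$ with $F\in\X_d$. The curve $F$ and the sign are unique.
\end{theorem}

This correspondence is a homeomorphism. Indeed, outside a finite set $F$ is spanned by the first $m$ complex derivatives of the harmonic map. Moreover, rational curves of degree $d$ which converge on an open set to a curve of degree $d$ converge uniformly.

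Choose coordinates $(a,b,c)\in\C^m\oplus\C\oplus\C^m$ in which the quadratic form is $b^2-2a\cdot c$, and put $F_\infty=0\oplus0\oplus\C^m$. The Schubert divisor $D=\{F\mid F\cap F_\infty\neq0\}$ generates $H^2(Z;\mathbb Z)$, and $2D$ is the divisor of the first Pl\"ucker coordinate. The big cell $N=Z\setminus D$ consists of the row spaces of the matrices $(I,x,y)$ with $x\in\C^m$ and $y+y^t=xx^t$. We regard $N$ as a vector space with coordinates $x$ and $\tau=y-y^t$, and take its origin $o$ as base point. A curve in $N$ is horizontal if and only if $dy_{ij}=x_j\,dx_i$, that is,
\begin{equation}\label{hor}
d\tau_{ij}=x_j\,dx_i-x_i\,dx_j .
\end{equation}
So a meromorphic function $x$ on a disc or on $S^2$ defines a horizontal curve if and only if all the forms $x_j\,dx_i$ are free of residues. In the language of \cite{BG,DW}, $\lambda^{-1}dx$ is the normalized potential. We call the points of $F^{-1}(D)$ the \emph{poles} of $F$.

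At a pole we can arrange, by a linear change of $x$, that $x_1,\dots,x_s$ have poles of orders $k_1>\dots>k_s>0$ and that the other components are holomorphic. We call $(k_1,\dots,k_s)$ the \emph{type} of the pole and put $\mu(x)=k_1+\dots+k_s$. If $v_l$ is the coefficient of $t^{-l}$ in the Laurent series of $x$, then
\begin{equation}\label{mu}
\mu(x)=\sum_{l\geq1}\dim\operatorname{span}(v_l,v_{l+1},\dots).
\end{equation}

\begin{lemma}\label{degree}
Let $F$ be a horizontal curve.
\begin{enumerate}
\item $F$ is full if and only if it is not contained in $D$ and $dx_1,\dots,dx_m$ are linearly independent.
\item The intersection multiplicity of $F$ and $D$ at an isolated pole is $\mu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $F$ lies in $D$. The derivative of a section of $F\cap F_\infty$ is an isotropic vector of $F^\perp$, so it lies in $F\cap F_\infty$ again. Hence $F$ contains a nonzero constant vector and is orthogonal to it. The same conclusion holds if $a\cdot dx=0$ with $a\neq0$, because the row $a^t(I,x,y)$ is then constant. Conversely, if $F\perp(a,b,c)$, differentiation gives $(b-a\cdot x)\,dx=0$. If the $dx_i$ are independent, this forces $a=0$ and $b=0$, and then $c=0$.

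(2) Twice the multiplicity is the largest pole order of a maximal minor of $(I,x,y)$. Put $k_i=0$ for $i>s$. The pole order of $y_{ij}$ is at most $k_i+k_j$, so that of each minor is at most $2\mu(x)$. Equality holds for $\det(y_{ij})_{i,j\leq s}$. Indeed, its leading coefficient is a nonzero multiple of the Cauchy determinant $\det(1/(k_i+k_j))$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $F_0$ be a holomorphic map from a closed disc $\Delta$ into $gN$, $g\in G$, with $F_0(\partial\Delta)\subset N$. Let $F:\Delta\to Z$ be holomorphic, close to $F_0$ on $\partial\Delta$, and with the same number of poles, counted with multiplicity. Then $F(\Delta)\subset gN$.
\end{lemma}

\begin{proof}
Apply the argument principle to a rational function on $Z$ with divisor $D-gD$.
\end{proof}

In this situation $F$ is given by Cauchy's formula in the chart $gN$. So a family of curves depends continuously or smoothly on parameters as soon as it does so away from the poles and the divisor of poles varies continuously.

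Let $X_d=\{F\in\X_d\mid F(\infty)=o\}$. By Lemma \ref{degree}, $X_d$ is the space of rational functions $x$ with $x(\infty)=0$ which have independent components, satisfy the residue conditions, and whose multiplicities $\mu$ add up to $d$.

\section{Spaces of polar data}

\subsection{Definition and smoothness}

Let $P_d\cong\C^d$ be the space of monic polynomials of degree $d$. For $\rho\in P_d$ put
\[
\s_\rho=\{p/\rho\mid \deg p\leq2d\}/\C=\s^-_\rho\oplus\s^+ ,
\]
where $\s^-_\rho$ consists of the functions vanishing at $\infty$ and $\s^+=\operatorname{span}(z,\dots,z^d)$. We write $f=f^-+f^+$ accordingly.

If $\rho f$ is holomorphic near the roots of $\rho$, Hermite interpolation gives a unique $[f]\in\s_\rho$ for which $(f-[f])'/\rho$ is holomorphic there. It depends holomorphically on $(\rho,f)$. Thus an element of $\s_\rho$ amounts to a truncated Laurent series $\sum_{0<|l|\leq k}a_lt^l$, $t=z-a$, at each root $a$, where $k$ is the multiplicity of $a$. On these series $\omega_a(f,g)=\Res_af\,dg$ is a symplectic form. Both $\s_\rho^-$ and $\s^+$ are Lagrangian for $\omega=\sum_a\omega_a$.

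\begin{definition}
Let $\Lambda_k$ be the set of $m$-tuples $x$ of such truncated series with $\omega_a(x_i,x_j)=0$ for all $i,j$ and $\mu(x)=k$. The space $A_d$ of \emph{polar data} consists of the pairs $(\rho,x)$, $x\in(\s_\rho)^m$, for which $x$ lies in $\Lambda_k$ at every root of multiplicity $k$.
\end{definition}

For example,
\begin{equation}\label{L1}
\Lambda_1=\{vt^{-1}+bt\mid v\in\C^m\setminus\{0\},\ b=cv,\ c\in\C\}.
\end{equation}
A point of $A_d$ defines a horizontal curve $\C\to Z$ whose divisor of poles is that of $\rho$. Here we normalize $x$ and $\tau$ so that their polynomial parts have no constant term. By Lemmas \ref{degree} and \ref{cauchy}, $X_d$ is the subspace of $A_d$ on which $x^+=0$ and the $x_i$ are independent.

Let $A_d(U)$ be the part of $A_d$ with all roots in the open set $U$. If $U$ and $U'$ are disjoint, taking the union of the data identifies $A_d(U)\times A_{d'}(U')$ with an open subset of $A_{d+d'}$.

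\begin{proposition}\label{smooth}
The elements of $\Lambda_k$ of a given type form a manifold of dimension $(m+1)k$. The space $A_d$ is a smooth connected variety of dimension $(m+2)d$.
\end{proposition}

\begin{proof}
The principal parts of type $(k_1,\dots,k_s)$ form a bundle over a Schubert cell, of total dimension $k-\binom{s+1}2+ms$. The remaining $mk$ coefficients are subject to $\binom s2+s(m-s)$ independent linear equations. This gives the first claim.

Fix a point of $A_d$, with curve $F_0$. Around each root choose a small disc which $F_0$ maps into some chart $gN$, with coordinates $(\tilde x,\tilde\tau)$. For any nearby pair $(\rho,x)$, not necessarily in $A_d$, do the following near the boundary of each disc.
\begin{itemize}
\item Define $\tau$ by integrating the Laurent series in \eqref{hor}, omitting the logarithm and using the constant term belonging to $F_0$.
\item Pass to the coordinates $(\tilde x,\tilde\tau)$ and discard the negative powers in $\tilde x$.
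\item Recompute $\tilde\tau$ from \eqref{hor}, keeping its constant term.
\end{itemize}
We obtain horizontal discs close to $F_0$. Let $R(\rho,x)\in A_d$ be their polar data. The map $R$ is holomorphic, and by Lemma \ref{cauchy} it is the identity on $A_d$. Hence the constructible set $A_d$ is locally a holomorphic retract of a manifold, and so it is a submanifold \cite{Car}.

A general translate of $F_0$ under $G$ meets $D$ transversally. Therefore the data with simple poles are dense in $A_d$. By \eqref{L1} they form a connected manifold of dimension $(m+2)d$.
\end{proof}

\subsection{Adding a pole}

Let $U_-$ and $U_+$ be the left and right half planes, and let $O\subset A_{d+1}$ be the product of $A_d(U_-)$ with an open ball in $A_1(U_+)$. Translations show that $O\simeq A_d$, so we obtain a map $A_d\to A_{d+1}$.

\begin{proposition}\label{stable}
This map is homologically $\lfloor d/2\rfloor$-connected.
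\end{proposition}

\begin{proof}
We use the following theorem \cite[Theorem A]{RW}. Consider configurations of $l$ unordered points in a finitely punctured plane, with labels in a path-connected space. Adding a point near infinity induces an isomorphism on homology in degrees $\leq l/2$.

Stratify $A_{d+1}$ by the types of the multiple poles. Let $W$ be a stratum on which these have total multiplicity $\nu$. By Proposition \ref{smooth}, $W$ is a manifold of codimension at least $\nu/2$. Suppose that $\nu\leq d$. Forgetting the simple poles makes $W\cap O$ and $W$ fibre bundles over homotopy equivalent bases. On the fibres, the inclusion adds a point to a configuration of $d-\nu$ points labelled by $\Lambda_1$. So $H_j(W,W\cap O)=0$ for $j\leq(d-\nu)/2$. By Poincar\'e duality,
\[
H_c^{2\dim A_{d+1}-j}(W\setminus O)=0\qquad\text{for } j\leq d/2 .
\]
For $\nu=d+1$ this holds for reasons of dimension. Hence the same vanishing holds for $A_{d+1}\setminus O$. Poincar\'e duality on $A_{d+1}$ gives the claim.
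\end{proof}

\section{Polar data and the double loop space}

\subsection{Sheaves of polar germs}

It is convenient to describe spaces of germs by their smooth families, that is, as sheaves on the category of manifolds. Such a sheaf has a homotopy type, that of its smooth singular complex. We use two standard facts.
\begin{enumerate}
\item[(S1)] A map of sheaves is a weak equivalence if every family over a manifold $K$, lifted near a closed set $K_0$, can be deformed relative to $K_0$ so that the lift extends over $K$ \cite[Section 2.4]{MW}.
\item[(S2)] A map of simplicial sheaves which is a weak equivalence on all stalks induces a weak equivalence of homotopy types \cite{BBP}.
\end{enumerate}

A \emph{polar germ} on an open subset of $K\times\C$ is a closed subset $\Pi$, together with the germ along $\Pi$ of a smooth map $u$ into $Z$ with $u^{-1}(D)=\Pi$. A \emph{horizontal polar germ} carries in addition the germ along $\Pi$ of a smooth Beltrami coefficient $\beta$. We require that on each slice $\{k\}\times\C$ the set $\Pi$ is discrete and $u$ is horizontal and holomorphic for the complex structure $\beta$. Both notions are invariant under orientation preserving diffeomorphisms of the plane; this is the only purpose of $\beta$.

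Let $Q=[-1,1]^2$. Let $\Phi_2(K)$ be the set of germs along $K\times Q$ of polar germs. Let $\Phi_1$ be the subsheaf on which $\Pi$ avoids the top and bottom of $Q$, and $\Phi_0$ the one on which it avoids all four sides. Identifying the open square with $\C$, we also regard $\Phi_0(K)$ as the set of polar germs on $K\times\C$ with $\Pi$ proper over $K$. Define $\Psi_0,\Psi_1,\Psi_2$ in the same way from horizontal polar germs.

Since $N$ is a vector space, polar germs can be extended to smooth maps by cut-off functions. By (S1), passing from maps to their polar germs therefore gives $\Phi_i\simeq\Omega^{2-i}Z$. Sliding a germ through the square, horizontally for $i=0$ and vertically for $i=1$, defines compatible maps
\[
\Psi_i\longrightarrow\Omega\Psi_{i+1},\qquad \Phi_i\longrightarrow\Omega\Phi_{i+1}.
\]
The second is the usual equivalence $\Omega^{2-i}Z\simeq\Omega(\Omega^{1-i}Z)$.

\begin{lemma}\label{ends}
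Let $\Psi_0^\circ$ be the subsheaf of $\Psi_0$, in its version on $K\times\C$, on which $\beta=0$.
\begin{enumerate}
\item The maps $\Psi_0\leftarrow\Psi_0^\circ\to\bigsqcup_{d\geq0}A_d$ are weak equivalences.
\item The map $\Psi_2\to\Phi_2$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a family, cut off $\beta$ outside a neighbourhood of $\Pi$. For $0\leq s\leq1$ let $w_s$ be the diffeomorphism of $\C$ which has Beltrami coefficient $s\beta$ and fixes $0$ and $1$. It depends smoothly on all variables \cite{AB,ES}, and it is the identity for parameters at which $\beta=0$. Transport by $w_s$ deforms the family into $\Psi_0^\circ$, so (S1) applies.

A smooth family in $A_d$ lifts to $\Psi_0^\circ$ by means of its rational curves $(x,\tau)$. Let $(x+\xi,\tau_1)$ be another lift, given near $K_0$. Then $\xi$ is holomorphic near $\Pi$ and $[\xi]=0$. By a partition of unity on $K$ we find $\theta$ near $\Pi$ with $d\theta_{ij}=\xi_jd\xi_i-\xi_id\xi_j$ on each slice. For a cut-off function $\chi$ on $K$, the pair
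\[
\big(x+\chi\xi,\ (1-\chi)\tau+\chi\tau_1+(\chi^2-\chi)\theta\big)
\]
solves \eqref{hor} and has the same polar data. It is a smooth family by Lemma \ref{cauchy}, and it interpolates between the two lifts. So (S1) applies again.

(2) By dilation we may replace $Q$ by its centre, and as in (1) we may assume $\beta=0$. Let $\mathcal H$ be the sheaf of germs at $0$ of horizontal curves. Let $\mathcal H'$ consist of those not contained in $D$, and $\mathcal H_N$ of those with $F(0)\in N$. Our sheaf is obtained from $\mathcal H'$ by collapsing $\mathcal H_N$ to a point. Dilation shows that evaluation at $0$ gives $\mathcal H\simeq Z$ and $\mathcal H_N\simeq N\simeq *$.

It remains to see that $\mathcal H'\simeq\mathcal H$. In any chart $gN$ a germ is given freely by $\tilde x$ and $\tilde\tau(0)$. The $l$-jets of $\tilde x-\tilde x(0)$ with dependent components have codimension $l-m+1$, which is unbounded. By general position, any family can be perturbed outside a neighbourhood of $K_0$ so that it becomes full. Full germs lie in the open subsheaf $\mathcal H'$ by Lemma \ref{degree}. Now use (S1).
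\end{proof}

\subsection{Group completion}

Let $M_i$, $i=0,1$, be defined like $\Psi_i$, but on rectangles of arbitrary length $\geq0$ in the direction of sliding. Juxtaposition makes $M_i$ a monoid, and stretching gives $M_i\simeq\Psi_i$. The next argument is adapted from \cite[Section 3]{GRW}.

\begin{lemma}\label{deloop}
There is a weak equivalence $BM_i\simeq\Psi_{i+1}$ under which $\Psi_i\to\Omega\Psi_{i+1}$ corresponds to the canonical map $M_i\to\Omega BM_i$.
\end{lemma}

\begin{proof}
A \emph{wall} is a segment across $Q$, perpendicular to the direction of sliding, which avoids $\Pi$. Let $W_p$ be the sheaf of elements of $\Psi_{i+1}$ with walls at positions $-1<t_0<\dots<t_p<1$. These form a semi-simplicial sheaf. For a given parameter, all but finitely many positions are walls. So on stalks, every finite subcomplex of a fibre of $W_\bullet\to\Psi_{i+1}$ lies in a cone. By (S2), $\|W_\bullet\|\simeq\Psi_{i+1}$.

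Cutting along the walls gives a semi-simplicial map $W_p\to M_i^p$. It is a weak equivalence for each $p$, since the two outer pieces can be translated out of $Q$. Hence $\|W_\bullet\|\simeq BM_i$.

Finally, take a germ supported between positions $t_0<t_1$. Slide it in from the side of $t_1$ while keeping the wall $t_0$. Then pass to the wall $t_1$ along a $1$-simplex, slide the germ out on the other side, and return to the wall $t_0$. This loop in $\|W_\bullet\|$ maps to the sliding loop in $\Psi_{i+1}$. In $BM_i$ it maps to the canonical loop of the germ, followed by the null-homotopic loop of an empty rectangle.
\end{proof}

\begin{theorem}\label{local}
The map $A_d\to\Omega^2_dZ$ induced by $\Psi_0\to\Phi_0$ is homologically $\lfloor d/2\rfloor$-connected. On any submanifold of $A_d$ contained in $X_d$ it is homotopic to the inclusion into $\Omega^2_dZ$.
\end{theorem}

\begin{proof}
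The space $\Psi_1$ is connected: choose a wall and push both sides out of $Q$. So $M_1\simeq\Omega BM_1$, and Lemmas \ref{ends} and \ref{deloop} show that $\Psi_1\to\Phi_1$ is a weak equivalence. Consequently $\Psi_0\to\Phi_0$ is identified with $M_0\to\Omega BM_0$.

The monoid $M_0\simeq\bigsqcup A_d$ is homotopy commutative, because two small rectangles can be moved around each other. By the group completion theorem \cite{MS}, $H_*(\Omega BM_0)$ is the localization of $H_*(M_0)$ at $\pi_0M_0=\mathbb N$. So the homology of each component of $\Omega^2Z$ is the direct limit of the $H_*(A_d)$, and Proposition \ref{stable} gives the first claim. For the second, lift the submanifold to $\Psi_0^\circ$ by the polar germs of its curves.
\end{proof}

\section{Rational potentials in relation to polar data}

From now on $m\geq2$ and $d\geq2520m^6$. We put
\[
r=\Big\lfloor\frac d{70m^3}\Big\rfloor,\qquad n=d+\binom m2 .
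\]
Then $r\geq36m^3$ and $\sqrt{2d}\leq2r$. The aim of this section is the following result.

\begin{theorem}\label{homology}
The inclusions $X_d\to\Omega^2_dZ$ and $\X_d\to\Map_d(S^2,Z)$ are homologically $(r-2)$-connected.
\end{theorem}

\subsection{Two lemmas on rational functions}

The first lemma holds for all $m\geq1$ and all $d$.

\begin{lemma}\label{fibre}
The fibres of $X_d\to P_d$ have dimension at most $d+\binom m2$. They are empty unless $d\geq\binom{m+1}2$.
\end{lemma}

\begin{proof}
Consider the closure of $X_d/GL_m$ in the bundle of Grassmannians $Gr_m(\s^-_\rho)$. It is proper over $P_d$ and invariant under the dilations of $z$, which contract $P_d$ to $z^d$. So its fibre over $z^d$ has the largest dimension.

On $X_d$, the product of $\rho^2$ with any maximal minor of $(I,x,y)$ is a polynomial. Expanding at $\infty$, we see that this property passes to the closure. By Lemma \ref{degree}, a point over $z^d$ is therefore spanned by polynomials in $z^{-1}$ of degrees $k_1>\dots>k_m>0$ with $\sum k_i\leq d$. These spaces form Schubert cells of dimension $\sum k_i-\binom{m+1}2$. Adding $m^2=\dim GL_m$ gives the bound.
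\end{proof}

For the second lemma fix $\rho\in P_d$ and some of its simple roots $z_j$, $j\in I$. We identify a symmetric tensor $\Gamma=\sum f_i\otimes g_i$ over $\s^-_\rho$ with the kernel $\Gamma(z,w)=\sum f_i'(z)g_i'(w)$. Let $H_j(t,t')$ be the part with nonnegative exponents of the Laurent series of $\Gamma(z_j+t,z_j+t')$. We call $\Gamma\neq0$ an \emph{obstruction} for $\delta\in\C^I$ if it has rank at most $2m$ and, for all $j\in I$,
\begin{equation}\label{obs}
\begin{gathered}
\Gamma(z_j+t,z_j+t')=H_j(t,t')+\delta_j\,t^{-2}H_j(0,t')+\delta_j\,t'^{-2}H_j(t,0),\\
H_j(0,0)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
Put $f=d-|I|$. If $|I|>4m(m+2)f$, then a general $\delta\in\C^I$ has no obstruction.
\end{lemma}

\begin{proof}
Suppose the contrary. The pairs $(\delta,[\Gamma])$ form a variety which is projective over $\C^I$. So one of its irreducible components $\mathcal Y$ maps onto $\C^I$. Choose $(0,[\Gamma_0])\in\mathcal Y$. By \eqref{obs}, $\Gamma_0$ has no poles at the $z_j$, $j\in I$.

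For any $\Gamma$ consider the rational functions
\[
q_k(z)=\tfrac1{k!}\,\partial_w^k\Gamma(z,w)\big|_{w=z},
\]
which vanish at $\infty$. Let $\kappa$ be the least index with $q_\kappa(\Gamma_0)\not\equiv0$. It is even because $\Gamma_0$ is symmetric. Also $\kappa<2m$, because $\Gamma_0$ has rank at most $2m$ and independent functions have a nonzero Wronskian. For $k\leq\kappa$, the pole order of $q_k$ at a root of multiplicity $l$ is at most $2l+2+k\leq(2m+3)l$. In particular $q_\kappa(\Gamma_0)$ has at most $(2m+3)f$ zeros.

We impose on $\mathcal Y$ the following equations, all of which hold at $(0,[\Gamma_0])$.
\begin{enumerate}
\item[(a)] For $k<\kappa$, the function $q_k$ has no poles at the roots outside $I$.
\item[(b)] $\delta_j=0$ whenever $q_\kappa(\Gamma_0)$ vanishes at $z_j$.
\end{enumerate}
These are at most $2m(2m+3)f$ equations. So their solution set has dimension greater than $2mf$ at $(0,[\Gamma_0])$. Its part with $\delta=0$ consists of tensors of rank at most $2m$ over a space of dimension $f$, and has dimension at most $2mf$. Hence there is a sequence of solutions $(\delta,\Gamma)\to(0,\Gamma_0)$ with $\delta\neq0$.

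Write $h_j(t)=H_j(0,t)=H_j(t,0)=\sum_l\gamma_{j,l}t^l$. By \eqref{obs}, $\gamma_{j,0}=0$ and
\[
q_k(z_j+t)=\tfrac1{k!}(\partial_{t'}^kH_j)(t,t)+\tfrac1{k!}\delta_jt^{-2}h_j^{(k)}(t)+(-1)^k(k+1)\delta_jt^{-k-2}h_j(t).
\]
The principal part of this series is linear in the products $\delta_j\gamma_{j,l}$ with $l\leq k+1$. Its constant term is
\[
\gamma_{j,k}+C_k\delta_j\gamma_{j,k+2},\qquad C_k=\tbinom{k+2}2+(-1)^k(k+1)>0 .
\]
Put $\varepsilon=\max_j|\delta_j|^{1/2}$ and $\hat\gamma_{j,l}=\varepsilon^l\gamma_{j,l}$. Let $\nu$ be the maximum of $|\hat\gamma_{j,l}|$ over $j\in I$ and $l\leq\kappa+1$. By (a), for $k<\kappa$ the function $q_k$ is the sum of its principal parts at the $z_i$, $i\in I$. Computing its constant term at $z_j$ from these and multiplying by $\varepsilon^k$, we get
\begin{equation}\label{rec}
\hat\gamma_{j,k}+C_k\,\frac{\delta_j}{\varepsilon^2}\,\hat\gamma_{j,k+2}=O(\varepsilon\nu),\qquad k<\kappa .
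\end{equation}
The $\gamma_{j,l}$ converge, so $\hat\gamma_{j,\kappa}$ and $\hat\gamma_{j,\kappa+1}$ are $O(\varepsilon^\kappa)$. Downward induction in \eqref{rec} gives $\nu=O(\varepsilon^\kappa+\varepsilon\nu)$, and hence $\nu=O(\varepsilon^\kappa)$.

Along a subsequence we have $|\delta_j|=\varepsilon^2$ for a fixed $j$. For this $j$ we apply \eqref{rec} upwards through the even indices, starting from $\gamma_{j,0}=0$. We obtain $\hat\gamma_{j,\kappa}=O(\varepsilon^{\kappa+1})$, so $\gamma_{j,\kappa}\to0$. This says that $q_\kappa(\Gamma_0)$ vanishes at $z_j$. Then $\delta_j=0$ by (b), a contradiction.
\end{proof}

\subsection{Moving the Lagrangian}

The form $\omega$ identifies $\s^-_\rho$ with the dual of $\s^+$. Let $\Sigma=\operatorname{Sym}^2\s^+$ and $\sigma=\dim\Sigma$. The graph $L_B\subset\s_\rho$ of $B\in\Sigma$ is Lagrangian, and $L_0=\s^-_\rho$. Put
\[
T=\{(\rho,x,B)\in A_d\times\Sigma\mid x_1,\dots,x_m\text{ are independent elements of }L_B\}.
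\]
Then $X_d$ is the fibre of $T$ over $B=0$. Since $\omega(x_i,x_j)=0$ on $A_d$, the space $T$ is an affine bundle of rank $\binom{d-m+1}2$ over the open set $A_d'\subset A_d$ on which the $x_i^-$ are independent. So $T$ is smooth, and its fibres $T_\rho$ over $P_d$ have pure dimension $\sigma+n$.

Let $P^\circ\subset P_d$ be the open set of polynomials with at least $d-2r$ simple roots. Its complement has codimension greater than $r$. Outside $A'_d$, the residues at all simple roots lie in one hyperplane. Over $P^\circ$ this is a condition of codimension at least $d-2r-m+1>r$. Therefore
\begin{equation}\label{TA}
T\to A_d\quad\text{is homologically $r$-connected.}
\end{equation}

Now fix $\rho\in P^\circ$. Define $\bar T_\rho$ like $T_\rho$, with each $\Lambda_k$ replaced by its closure. Then $\bar T_\rho/GL_m$ is closed in $Gr_m(\s_\rho^-)\times\Sigma$, so it is proper over $\Sigma$.

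At each simple root $z_j$ the group $GL_m\times\C$ acts on the data by $(v_j,b_j)\mapsto(gv_j,g(b_j+cv_j))$. Let $\mathcal G$ be the product of these groups. We call $(x,B)\in\bar T_\rho$ \emph{regular} if the preimage in $\bar T_\rho$ of the orbit $\mathcal Gx$ is mapped submersively to $\Sigma$ at this point. The other points form a closed $GL_m$-invariant subvariety $\mathcal C$, with fibres $\mathcal C_B$.

Near a regular point, the pair $(\bar T_\rho,T_\rho)$ is a product over $\Sigma$. To see this, trivialize the affine bundle locally. Then $\mathcal G$ and the translations of the fibre act locally on the pair. Choose $\sigma$ one-parameter subgroups whose tangent vectors project to a basis of $\Sigma$. By the implicit function theorem, their flows give the product structure.

\begin{lemma}\label{conormal}
Let $(x,B)\in\mathcal C$. Let $J$ be the set of simple roots with $v_j\neq0$, and write $b_j=c_jv_j$ for $j\in J$. Then there is $\xi\in(L_B)^m$ such that
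\[
\Gamma=\sum_i(x_i\otimes\xi_i+\xi_i\otimes x_i)\neq0
\]
and, for $j\in J$, the series of $\xi$ at $z_j$ is $w_jt^{-1}+c_jw_jt$ with $v_j\cdot w_j=0$.
\end{lemma}

\begin{proof}
View a variation $\dot B$ as a symmetric form on $L_B$. The linearization of $x_i\in L_B$ is $\dot B(f,x_i)=\omega(f,\dot x_i)$ for all $f\in L_B$. Some nonzero $\Gamma\in\operatorname{Sym}^2L_B$ annihilates every $\dot B$ that arises with $\dot x$ tangent to $\mathcal Gx$. Taking $\dot x=0$ shows that $\Gamma$ has the stated form. Then $\sum_i\omega(\xi_i,\dot x_i)=0$ for all $\dot x$ tangent to $\mathcal Gx$. For $j\in J$ we can vary $v_j$ and $c_j$ freely, and this gives the two conditions at $z_j$.
\end{proof}

\begin{proposition}\label{codim}
We have $\dim\mathcal C\leq\sigma+n-2r$ and $\dim\mathcal C_0\leq n-2r$.
\end{proposition}

\begin{proof}
The locus $|J|<d-4r$ has codimension greater than $2r$ in $\bar T_\rho$. So for the first bound we may fix $J$ with $|J|\geq d-4r$. Complete the $x_i$ to a basis of the span of $x$ and $\xi$, using $s\leq m$ of the $\xi_i$. We count parameters.
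\begin{itemize}
\item Each new vector depends on at most $2d-|J|\leq d+4r$ parameters, among which its residues at $J$ are free.
\item For each new vector, membership in $L_B$ imposes at least $d-2m$ further independent conditions on $B$.
\item The residue vectors in $\C^{m+s}$ at the points of $J$ all lie on the quadric $\Gamma$. This lowers the dimension by at least $|J|-m(2m+1)$.
\end{itemize}
Thus the codimension is at least $d-4r-m(2m+1)-m(4r+2m)\geq2r$.

Now suppose that $Y\subset\mathcal C_0$ is irreducible of dimension greater than $n-2r$. After shrinking $Y$ we may assume that $J$ is constant. By \eqref{mu}, the closure of $\Lambda_k$ satisfies $\mu\leq k$. So each point of $Y$ is a curve in some $X_{d'}$ whose pole polynomial divides $\rho$. If $|J|<d-4r$, then $d'<d-2r$, which contradicts Lemma \ref{fibre}. Hence $|J|\geq d-4r$.

Consider the map $c=(c_j):Y\to\C^J$. On a fibre, all $x_i$ lie in the space $E_c$ of functions in $\s^-_\rho$ satisfying $b_j=c_jv_j$ for $j\in J$. The functions in $E_c$ with poles only in $J$ form a subspace of codimension at most $4r$. Any basis of this subspace satisfies the residue conditions and has degree at most $d$. By the second statement of Lemma \ref{fibre}, applied with this dimension in place of $m$, the subspace has dimension at most $\sqrt{2d}\leq2r$. So $\dim E_c\leq6r$, and
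\[
\dim c(Y)>n-2r-6mr\geq d-8mr .
\]
Therefore $Y\to\C^I$ is dominant for some $I\subset J$ with $f=d-|I|\leq8mr$. By Lemma \ref{conormal}, the tensor $\Gamma$ is an obstruction for $\delta_j=-1/c_j$. So a general $\delta\in\C^I$ has an obstruction. But $(4m^2+8m+1)f\leq66m^3r<d$, and this contradicts Lemma \ref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{homology}}

All homology groups involved are finitely generated, so it suffices to work over an arbitrary field $\F$. We write $\mathcal K\in{}^pD^{\leq a}$ if $\mathcal K$ is a constructible complex with $\dim\operatorname{supp}\mathcal H^i\mathcal K\leq a-i$ for all $i$. We need three facts; see \cite[Sections 5.1, 5.2]{Di}.
\begin{enumerate}
\item[(P1)] If such a $\mathcal K$ has compact support of dimension at most $b$, its hypercohomology vanishes above degree $a+b$.
\item[(P2)] The nearby cycle functor maps ${}^pD^{\leq a+1}$ to ${}^pD^{\leq a}$.
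\item[(P3)] On a local complete intersection, the local cohomology of $\F$ along a subvariety of codimension at least $r$ vanishes in degrees less than $r$.
\end{enumerate}

\emph{Step 1: a fixed polynomial.} Let $\rho\in P^\circ$, and let $\mathcal F$ be the derived direct image with compact supports of $\F$ under $T_\rho\to\Sigma$. Put
\[
\Sigma^\circ=\{B\mid\dim\mathcal C_B\leq n-r\}.
\]
This set is open, by properness modulo $GL_m$. By Proposition \ref{codim} it contains $0$, and its complement has codimension greater than $r$. In particular it is $2r$-connected. The fibres of $\bar T_\rho$ have dimension $n$ at their regular points. So they have dimension at most $n$ over $\Sigma^\circ$, while the part of $T_\rho$ over $\Sigma\setminus\Sigma^\circ$ has dimension at most $\sigma+n-r$.

Let $\mathcal K$ be the derived direct image with compact supports of $\F$ under $T_\rho\to\bar T_\rho/GL_m$. Its cohomology sheaves lie in degrees $\leq2m^2$. Pull it back along any holomorphic arc through a point $B\in\Sigma^\circ$. The fibres of $\bar T_\rho/GL_m$ along the arc have dimension at most $n-m^2$. So by (P2) both the restriction of $\mathcal K$ to the central fibre and its nearby cycles lie in ${}^pD^{\leq n+m^2}$. The same then holds for the cone of the map between them. By the product structure at regular points, this cone is supported on $\mathcal C_B/GL_m$, which has dimension at most $n-r-m^2$. By (P1) its hypercohomology vanishes above degree $2n-r$.

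Proper base change now shows that all specialization maps of $\mathcal H^i\mathcal F$ on $\Sigma^\circ$ are isomorphisms for $i>2n-r+1$. So these sheaves are constant on $\Sigma^\circ$. They vanish there for $i>2n$.

The Thom class of $0\in\Sigma$ defines a Gysin map $\mathcal F_0\to R\Gamma_c(\Sigma,\mathcal F)[2\sigma]$. We claim that its cone has no cohomology above degree $2n-r+1$. Replacing $\Sigma$ by $\Sigma^\circ$ changes the cone by a complex in degrees $\leq2n-2r$. The sheaves $\mathcal H^i\mathcal F$ with $i\leq2n-r+1$ contribute only in degrees $\leq2n-r+1$. The remaining sheaves are constant. They contribute only in degrees $\leq2n-2r$, by Poincar\'e duality on the $2r$-connected manifold $\Sigma^\circ$. This proves the claim.

\emph{Step 2: all polynomials.} The same Thom class defines a Gysin map
\begin{equation}\label{gysin}
R\Gamma_c(X_d,\F)\longrightarrow R\Gamma_c(T,\F)[2\sigma].
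\end{equation}
It comes from a map of complexes on $P_d$, whose stalks over $P^\circ$ are the maps of Step 1. By Lemma \ref{fibre}, the part of $X_d$ over $P_d\setminus P^\circ$ has dimension less than $n+d-r$. The corresponding part of $T$ has dimension less than $\sigma+n+d-r$. Hence the cone of \eqref{gysin} has no cohomology above degree $2(n+d)-r+1$.

\emph{Step 3: duality.} The space $X_d$ is cut out of the manifold $T$ by $\sigma$ equations. By Lemma \ref{fibre} it is a local complete intersection of pure dimension $n+d$. Let $X_s\subset X_d$ be the set where $T\to\Sigma$ is not a submersion, and put $X'=X_d\setminus X_s$. Over $P^\circ$ the set $X_s$ contains no regular point. So it has codimension at least $r$ in $X_d$, by Proposition \ref{codim}.

The conclusion of Step 2 therefore survives if we remove $X_s$ from both $X_d$ and $T$. After this removal, \eqref{gysin} is Poincar\'e dual to the inclusion of the submanifold $X'$. Thus
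\[
H_j(T\setminus X_s,X';\F)=0\qquad\text{for } j\leq r-2 .
\]
By \eqref{TA} and Theorem \ref{local}, the inclusion $X'\to\Omega^2_dZ$ is homologically $(r-2)$-connected. By (P3), $X'\to X_d$ is homologically $(r-1)$-connected. This proves the statement for $X_d$.

Finally, evaluation at $\infty$ makes $\X_d$ and $\Map_d(S^2,Z)$ homogeneous fibre bundles over $Z$, with fibres $X_d$ and $\Omega^2_dZ$. The relative Serre spectral sequence gives the statement for $\X_d$. \qed

\section{Homotopy groups and applications}

\subsection{The fundamental group}

For $m\geq2$ the map $\pi_3U(m)\to\pi_3SO(2m+1)$ is onto. Hence $\pi_3Z=0$, and $\Map_d(S^2,Z)$ is simply connected. By Theorem \ref{homology} and Whitehead's theorem, the next statement completes the proof of Theorem \ref{main}.

\begin{proposition}
For $m\geq2$ and $d\geq2520m^6$, the space $\X_d$ is simply connected.
\end{proposition}

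\begin{proof}
We know that $H_1(\X_d)=0$, so it suffices to show that $\pi_1\X_d$ is abelian. The manifold $X'$ of Step 3 is connected and dense in $X_d$, and by (P3) its complement does not disconnect $X_d$ locally. So $\X_d$ is irreducible of dimension $2d+m^2$, and the fundamental group of any dense Zariski open subset maps onto $\pi_1\X_d$.

\emph{A slice.} Put $d'=d-\binom{m+1}2$, $h=(z,z^2,\dots,z^m)$ and
\[
Y=\{(\rho,x)\in A_{d'}\mid x^+=h\}.
\]
The curve of a point of $Y$ has a pole of type $(m,\dots,1)$ at $\infty$. By Lemma \ref{degree} and its proof, it belongs to $\X_d$ and takes the value $F_\infty$ there. The stabilizer of $F_\infty$ acts on $x$ by affine maps, and the elements which fix $x$ add constants to $\tau$. In view of our normalization of $x$ and $\tau$, the map $G\times Y\to\X_d$ is therefore injective.

Every component of $Y$ has dimension at least $2d'$, and $\dim G+2d'=2d+m^2$. Hence $Y$ is irreducible and the map is birational. Let $Y'\subset Y$ be the open set on which $(\rho,x^+):A_{d'}\to P_{d'}\times(\s^+)^m$ is a submersion. As $\pi_1G$ is abelian, it is enough to show that $Y'$ is nonempty with abelian fundamental group.

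We use \cite[Lemma 1.5]{No}. Consider a dominant map of smooth connected varieties with connected general fibre. If all fibres outside a set of codimension two contain a point at which the map is submersive, then $\pi_1$ of the general fibre maps onto the kernel of the map induced on $\pi_1$. We apply this to $Y'\to P_{d'}$.

\emph{Submersive points.} Let $\rho$ have only simple roots, apart from at most one double root. At a root of multiplicity $k$, require that the principal part of $x$ be $\varepsilon bt^{-k}$, where $b$ is the coefficient of $t^k$ in $x$. For small $\varepsilon\neq0$, this linear system has a unique solution for each $x^+$. The solution lies in $A_{d'}$ when $x^+$ is near $h$, because $h'$ and $h''$ have no zeros. So, for fixed $\rho$, the map $x\mapsto x^+$ has a local section.

The map $A_{d'}\to P_{d'}$ is also submersive at these points. For simple roots this is clear. At a double root, the automorphisms $x(t)\mapsto\lambda^2x(\lambda t)$ of $A_2$ move the data arbitrarily close to some $vt^{-2}$, through which there is the section $\rho\mapsto v/\rho$. Thus $Y'$ has a point over $\rho$.

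\emph{The general fibre.} Let $\rho$ have simple roots $z_j$. Let $S(c)$ be the matrix with diagonal entries $c_j$ and other entries $(z_i-z_j)^{-2}$. By \eqref{L1}, the fibre of $Y$ over $\rho$ is given by
\[
\sum_iS(c)_{ji}\,v_i=h'(z_j),\qquad v_j\neq0\quad\text{for all } j.
\]
On $U=\{c\mid\det S(c)\neq0\}$ these equations determine $v$. Since $Y$ is irreducible, for general $\rho$ the set $U'=\{c\in U\mid\text{all }v_j\neq0\}$ is a dense open subset of the fibre of $Y'$.

The complement of $U'$ in $U$ has codimension at least two. Otherwise, for some $j$, the components of $\det S(c)\,v_j$ would have a common factor involving some $c_i$, $i\neq j$. They have degree at most one in $c_i$, so the direction of $v_j$ would not depend on $c_i$. But as the other $c_l$ tend to $\infty$, this direction tends to that of $c_ih'(z_j)-(z_i-z_j)^{-2}h'(z_i)$. This does depend on $c_i$, because $h'(z_i)$ and $h'(z_j)$ are independent.

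So $\pi_1U'=\pi_1U$. The leading principal minors of $S(c)$ identify a dense open subset of $U$ with $(\C^*)^{d'}$. Hence $\pi_1U$ is abelian, and so is $\pi_1Y'$.
\end{proof}

\subsection{Applications}

Theorem \ref{main} turns questions about minimal two-spheres into questions of classical homotopy theory.

\begin{corollary}
Let $m$ and $d$ be as in Theorem \ref{main}, and let $1\leq i\leq d/(70m^3)-3$.
\begin{enumerate}
\item For the space of based curves, $\pi_iX_d\cong\pi_{i+2}\big(SO(2m+1)/U(m)\big)$.
\item If moreover $i\leq2m-2$, then $\pi_iX_d\cong\pi_iBSp$. This group is $\mathbb Z$ for $i\equiv0,4$, is $\mathbb Z/2$ for $i\equiv5,6$, and is zero for the other residues modulo $8$.
\item For $m=2$ we have $\pi_iX_d\cong\pi_{i+2}S^7$. In this range of degrees, each component of the space of full harmonic maps $S^2\to S^4$ of area $4\pi d$ has the rational cohomology of $\C P^2\times S^7$.
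\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows by comparing the evaluation fibrations over $Z$. Part (2) follows from $Z=SO(2m+2)/U(m+1)$ and Bott periodicity. For (3) we have $Z=\C P^3$, and the rational homotopy type of $\Map_d(S^2,\C P^3)$ is computed in \cite{MR}.
\end{proof}

Every nonconstant harmonic two-sphere in $S^n$ is full in a unique great subsphere of even dimension \cite{Ca}. So the space of those with area $4\pi d$ is stratified by bundles over real Grassmannians, whose fibres are the spaces of full maps. For large $d$, Segal's theorem and Theorem \ref{main} together describe each of these strata in the stated range.

\end{document}
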